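\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\tail}{\bar\nu}

\begin{document}

\title{Rigidity and Continuity of Time-Stable Processes\\
  with Stationary Increments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
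  Each increment of a time-stable process with stationary increments
  is distributed like an increment of a L\'evy process. This paper
  determines when such a process must be a L\'evy process and when it
  can instead have continuous paths. Both questions are answered by
  explicit necessary and sufficient conditions for all unimodal L\'evy
  measures, and so for all self-decomposable laws.
\end{abstract}

\section{Introduction}

Adding $n$ independent copies of a L\'evy process has the same effect
as running it $n$ times faster. It is natural to ask whether this
property, together with the stationarity of increments, already forces
the increments to be independent.

\begin{definition}
  A stochastically continuous real process $\xi(t)$, $t\geq0$, is
  \emph{time-stable} if its independent copies satisfy
  \begin{equation}
    \label{eq:ts}
    \xi_1+\cdots+\xi_n\eqd \xi(n\,\cdot)\,,\qquad n\geq2\,,
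  \end{equation}
  in the sense of finite-dimensional distributions. It is called a
  \emph{$\mu$-process} if, in addition, $\xi(1)$ has the law $\mu$ and
  $\xi(t+\cdot)-\xi(t)\eqd\xi$ for all $t\geq0$. An infinitely
  divisible law $\mu$ is \emph{rigid} if every $\mu$-process has
  independent increments.
\end{definition}

Property \eqref{eq:ts} was introduced by Mansuy~\cite{RM}, who set out
to understand how far it is from the L\'evy property; see also
\cite{EO}. Kopp and Molchanov~\cite{KM} obtained LePage series for
time-stable processes, and the non-decreasing ones were later described
in terms of exchangeable max-stable sequences \cite{Mai,MS}. By
\cite[Prop.~4.1]{RM}, the increment $\xi(t)-\xi(s)$ of a $\mu$-process
has the law $\mu^{*(t-s)}$. Hence no single increment distinguishes
$\xi$ from the L\'evy process generated by $\mu$.

The rigidity problem was first posed for stable processes, where time
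stability amounts to $1/\alpha$-self-similarity. Kasahara, Maejima and
Vervaat~\cite{KMV} found $\alpha$-stable examples with dependent
stationary increments for $1<\alpha<2$. Answering their question,
Samorodnitsky and Taqqu~\cite{ST90} showed that there are none for
$\alpha<1$, using the strict subadditivity of $|x|^\alpha$. Gaussian
laws are rigid, while the Cauchy law is not, because of the process
$t\zeta$ with a Cauchy variable $\zeta$. These facts and further
examples are collected in \cite{KM}. No criterion for general laws
seems to be known.

Let $\nu$ be the L\'evy measure of $\mu$, let $\check\nu$ be its
reflection at the origin, and put $\tail(x)=\nu((x,\infty))$. The
answer is governed by the condition
\begin{equation}
  \tag{A}\label{A}
  \liminf_{x\downarrow0}\; x\,\nu((x,2x])\,\exp\{Cx\,\tail(x)\}>0
  \qquad\text{for some } C>0\,.
\end{equation}
Call $\nu$ \emph{unimodal} if it has a density that is non-decreasing
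on $(-\infty,0)$ and non-increasing on $(0,\infty)$. All
self-decomposable laws have such L\'evy measures
\cite[Cor.~15.11]{Sato}.

Section~\ref{sec:elem} contains basic identities and illustrates
\eqref{A}. Section~\ref{sec:rigid} shows, with no regularity
assumptions, that $\mu$ is rigid as soon as $\nu$ or $\check\nu$
violates \eqref{A}. Section~\ref{sec:pulse} builds time-stable
processes from trains of continuous pulses. The main result,
Theorem~\ref{thr:main}, is proved in Section~\ref{sec:main}. It says
that a law with a unimodal L\'evy measure is rigid \emph{if and only
  if} $\nu$ or $\check\nu$ violates \eqref{A}. Furthermore, for
unimodal $\nu\neq0$, a $\mu$-process with \emph{continuous paths}
exists if and only if both measures satisfy \eqref{A} and the support
of $\nu$ is symmetric. This process can be chosen with mixing
increments. For instance, the laws of all increments of the normal
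inverse Gaussian process, which is purely discontinuous, are reproduced
exactly by a continuous time-stable process.

The proofs rest on two constructions. An inequality along the binary
tree of dyadic intervals shows that, without \eqref{A}, an increment
can neither split nor cancel when its interval is halved. Under
\eqref{A}, the quantile function of a number with independent binary
digits provides a continuous replacement for a jump that generates no
more small increments than $\nu$ allows.

\section{Elementary properties and examples}
\label{sec:elem}

Let $\xi$ be a $\mu$-process. The vector of its increments over the $n$
equal subintervals of $[0,1]$ is infinitely divisible, and $Q_n$
denotes its L\'evy measure on $\R^n$. A \emph{block} is a set $I$ of
consecutive indices from $\{1,\dots,n\}$, and $z(I)=\sum_{i\in I}z_i$
for $z\in\R^n$. If $n=2^k$, let $\sD_n$ consist of $\{1,\dots,n\}$ and
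all blocks with at least two elements that are obtained from it by
repeated halving. For $J\in\sD_n$, let $z_J\in\R^2$ be the pair of sums
over the two halves of $J$. For $r>0$, put
\begin{gather*}
  L_r(x)=\max(-r,\min(x,r))\,,\qquad \psi_r(x)=(x-r)_+\,,\\
  D_r(x,y)=\psi_r(x+y)-\psi_r(x)-\psi_r(y)\,.
\end{gather*}
Telescoping gives
\begin{equation}
  \label{eq:tele}
  \sum_{J\in\sD_n}D_r(z_J)=\psi_r(z_1+\cdots+z_n)-\sum_{i=1}^n\psi_r(z_i)\,.
\end{equation}
Images of L\'evy measures are always considered off the origin.

\begin{lemma}
  \label{lem:basic}
  Each $\mu$-process has the following properties.
  \begin{itemize}
  \item[i)] For every block $I$, the image of $Q_n$ under
    $z\mapsto z(I)$ is $(|I|/n)\nu$.
  \item[ii)] If $n=2^k$, $F(0,0)=0$, and the negative part of $F$ is
    $Q_2$-integrable, then
    \[
      \int\sum_{J\in\sD_n}F(z_J)\,Q_n(dz)=k\int F\,dQ_2\,.
    \]
  \item[iii)] For all $r,R>0$, the functions $D_r-D_R$ and
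    $D_r(x,y)-D_r(-x,-y)$ are $Q_2$-integrable with integral zero.
  \end{itemize}
\end{lemma}
\begin{proof}
  By \eqref{eq:ts}, multiplying all time arguments by a positive
  rational number multiplies the L\'evy triplets of the
  finite-dimensional distributions by this number. Together with the
  stationarity of increments, this yields (i) and shows that the image
  of $Q_n$ under $z\mapsto z_J$ is $(|J|/n)Q_2$. Since
  $\sum_{J\in\sD_n}|J|=kn$, we obtain (ii).

  The function $\psi_r-\psi_R$ is $\nu$-integrable. Both the sum of the
  marginals of $Q_2$ and its image under addition equal $\nu$, which
  proves the first claim in (iii). For the second, let $(X,Y)$ be the
  pair of increments. Write its L\'evy--Khintchine formula with the
  truncation $(L_r(x),L_r(y))$ and drift $(b_1,b_2)$. Relative to $L_r$,
  the drift of $X+Y$ is then
  \[
    b_1+b_2+\int[L_r(x+y)-L_r(x)-L_r(y)]\,dQ_2\,,
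  \]
  where the integrand is bounded and vanishes near the origin. The law
  of $X+Y$ is the convolution of the laws of $X$ and $Y$, so the
  integral is zero. It remains to note that
  $L_r(x)=x-\psi_r(x)+\psi_r(-x)$.
\end{proof}

\begin{example}
  \label{ex:simple}
  Condition \eqref{A} fails if $\liminf_{x\downarrow0}x\tail(x)=0$, in
  particular if $\int_0^1x\,\nu(dx)<\infty$. It holds if $\nu$ has a
  density which is at least $cx^{-2}$ for small $x>0$, where $c>0$. For
  unimodal $\nu$, it also holds if $x\tail(x)\geq c\log(1/x)$ for small
  $x$, because then $x\nu((x,2x])$ is at least a positive multiple of
  $x^2$.
\end{example}

\begin{example}
  \label{ex:lacunary}
  The logarithm in Example~\ref{ex:simple} cannot be replaced by a
  smaller power of it. Let $x_1=1/4$, $x_{k+1}=x_k^{3/2}$ and
  $\theta_k=(\log(1/x_k))^\gamma$ with $\gamma>0$. Consider the unimodal
  L\'evy density
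  \[
    p(x)=\sum_{k\geq1}\frac{\theta_k}{x_kx_{k+1}}\one_{|x|\leq x_k}\,.
  \]
  Then $x\tail(x)\geq\theta_{k-1}/4$ on $(x_{k+1},x_k]$, so that
  $x\tail(x)\geq c(\log(1/x))^\gamma$ for small $x$. At $x=x_{k+1}$ we
  have $x\tail(x)\sim\theta_k$ and $x\nu((x,2x])\sim\theta_kx_k^{1/2}$.
  Thus \eqref{A} holds exactly when $\gamma\geq1$.
\end{example}

\section{Rigid laws}
\label{sec:rigid}

The cancellation in the sum $x+y$ is measured by
$\chi(x,y)=\min(|x|,|y|)\one_{xy<0}$. The following inequality comes
from bounding on both sides a discrete version of the upward truncated
variation of {\L}ochowski~\cite{Loch}.

\begin{lemma}
  \label{lem:tree}
  Let $n=2^k$, $z\in\R^n$ and $\delta>0$. Let $B$ be the number of
  indices with $z_i>\delta$, and let $N$ be the number of blocks with
  $\delta<z(I)\leq2\delta$. Then
  \[
    \sum_{J\in\sD_n}\big[D_\delta(z_J)+\psi_\delta(\chi(z_J))\big]
    \leq 2\delta(B+N)\,.
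  \]
\end{lemma}
\begin{proof}
  The value of a family of disjoint blocks is defined as the sum of
  $z(I)-\delta$ over its members. Let $V$ be the maximal value.

  Consider a block $I$ that contains $B_I$ of the $B$ indices and $N_I$
  of the $N$ blocks. Removing these indices leaves at most $B_I+1$ runs
  of entries not exceeding $\delta$. Sum each run from the left, and cut
  off a piece whenever the current sum exceeds $\delta$. Every piece has
  its sum in $(\delta,2\delta]$, and the rest of the run has sum at most
  $\delta$. Hence
  \[
    z(I)\leq\sum_{i\in I}\psi_\delta(z_i)+\delta B_I+2\delta N_I
    +\delta(B_I+1)\,.
  \]
  Summing over a family gives
  $V\leq\sum_i\psi_\delta(z_i)+2\delta(B+N)$.

  For a lower bound, start with the family that consists of
  $\{1,\dots,n\}$ if $z_1+\cdots+z_n>\delta$ and is empty otherwise.
  Halve the blocks from $\sD_n$ one at a time, larger blocks first. The
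  members of the family will always be unions of cells of the current
  partition. If the block $J$ being halved has $\chi(z_J)\leq\delta$,
  keep the family. Otherwise its halves $J_+$ and $J_-$ can be labelled
  so that $z(J_+)\geq\chi(z_J)$ and $z(J_-)\leq-\chi(z_J)$. If $J$ is
  disjoint from all members, add $J_+$ to the family. If $J$ lies in a
  member $I$, replace $I$ by the one or two blocks that form
  $I\setminus J_-$. In both cases the value grows by at least
  $\chi(z_J)-\delta$. Therefore
  \[
    V\geq\psi_\delta(z_1+\cdots+z_n)+\sum_{J\in\sD_n}\psi_\delta(\chi(z_J))\,.
  \]
  The two bounds and \eqref{eq:tele} yield the result.
\end{proof}

\begin{theorem}
  \label{thr:rigid}
  Let $\mu$ be an infinitely divisible law with L\'evy measure $\nu$.
  If $\nu$ or $\check\nu$ violates \eqref{A}, then $\mu$ is rigid.
\end{theorem}
\begin{proof}
  Let $\xi$ be a $\mu$-process. Passing to $-\xi$ if needed, assume that
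  $\nu$ violates \eqref{A}. For $n=2^k$, Lemma~\ref{lem:basic}(i) gives
  \[
    \frac1k\int2\delta(B+N)\,dQ_n\leq
    e(\delta,k):=\frac{2\delta\tail(\delta)+2\cdot4^k\delta\nu((\delta,2\delta])}{k}\,.
  \]
  For each $j\geq1$ there is $\delta_j<1/j$ with
  $\delta_j\nu((\delta_j,2\delta_j])\leq e^{-ja_j}$, where
  $a_j=1+\delta_j\tail(\delta_j)$. With $k_j=\lceil ja_j/\log4\rceil$ we
  obtain $e(\delta_j,k_j)\leq 8a_j/k_j\to0$.

  First we exclude cancellation. Fix $R>0$. We have $D_R(x,y)\geq0$ if
  $xy\geq0$ or $\max(x,y)\leq R$, and $D_R\geq-\chi$ everywhere. Since
  $\psi_\delta(\chi)\geq\chi-\delta$, it follows that
  \[
    D_\delta+\psi_\delta(\chi)\geq (D_\delta-D_R)
    +\psi_\delta(\chi)\one_{\max(x,y)\leq R}-\delta\one_{\max(x,y)>R}\,.
  \]
  Insert this into Lemma~\ref{lem:tree} and integrate using
  Lemma~\ref{lem:basic}. As $Q_2\{\max(x,y)>R\}\leq\tail(R)$,
  \[
    \int\psi_\delta(\chi)\one_{\max(x,y)\leq R}\,dQ_2
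    \leq e(\delta,k)+\delta\tail(R)\,.
  \]
  Fatou's lemma along $(\delta_j,k_j)$ shows that $\chi=0$ almost
  everywhere on $\{\max(x,y)\leq R\}$. Since $R$ is arbitrary,
  $xy\geq0$ for $Q_2$-almost all $(x,y)$.

  Next we exclude splitting. Now $D_\delta(x,y)$ and $D_\delta(-x,-y)$
  are non-negative $Q_2$-almost everywhere. By
  Lemma~\ref{lem:basic}(iii), they have a common integral $\kappa$ that
  does not depend on $\delta$. Lemma~\ref{lem:tree} yields
  $\kappa\leq e(\delta_j,k_j)$ for all $j$, so that $\kappa=0$. If $xy>0$
  and $\min(|x|,|y|)>\delta$, then one of these two functions equals
  $\delta$. Hence $xy=0$ for $Q_2$-almost all $(x,y)$.

  By Lemma~\ref{lem:basic}(ii), for $Q_n$-almost all $z$ each
  $J\in\sD_n$ has at most one half with a non-zero sum. In particular,
  both sums vanish if $z(J)=0$. Descending from $\{1,\dots,n\}$ shows
  that $Q_n$ is concentrated on the coordinate axes. The Gaussian
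  variance of the sum over a block $I$ is proportional to $|I|$, so the
  Gaussian covariance matrix is diagonal. Thus the increments over the
  dyadic partitions of $[0,1]$ are independent. This extends to
  $[0,2^m]$ by \eqref{eq:ts}, and to arbitrary partitions by stochastic
  continuity.
\end{proof}

\begin{corollary}
  A time-stable process with stationary increments is a L\'evy process
  in law if $\int_0^1x\,\nu(dx)<\infty$ or
  $\int_{-1}^0|x|\,\nu(dx)<\infty$. In particular, this is so whenever
  $\nu$ is concentrated on a half-line.
\end{corollary}

The corollary contains the theorem of \cite{ST90}, without assuming
that the joint distributions are stable. Under a slightly stronger
hypothesis than in Theorem~\ref{thr:rigid}, time stability is not needed
either.

\begin{proposition}
  \label{prop:pair}
  Let $(X,Y)$ be an infinitely divisible vector such that the law of
  $X+Y$ is the convolution of the laws of $X$ and $Y$. If the L\'evy
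  measure $\nu$ of $X+Y$ satisfies $\liminf_{x\downarrow0}x\tail(x)=0$,
  then $X$ and $Y$ are independent.
\end{proposition}
\begin{proof}
  Let $Q_2$ be the L\'evy measure of $(X,Y)$. Its marginals add up to
  $\nu$, and the proof of Lemma~\ref{lem:basic}(iii) applies to it.
  Furthermore, $\int2\delta(B+N)\,dQ_2\leq6\delta\tail(\delta)$. The
  preceding proof, with $k=1$ and $6\delta\tail(\delta)$ in place of
  $e(\delta,k)$, shows that $Q_2$ lives on the axes. The Gaussian
  covariance vanishes, since the Gaussian variances add up.
\end{proof}

This yields a limit theorem of Palm--Khintchine type.

\begin{corollary}
  Assume that $\liminf_{x\downarrow0}x\tail(x)=0$. Let $S_n$ be the row
  sums of a triangular array of row-wise independent processes, whose
  values at each fixed time form a null array. If $S_n(0)=0$ and
  $S_n(t)-S_n(s)$ converges in law to $\mu^{*(t-s)}$ for all $s<t$, then
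  all finite-dimensional distributions of $S_n$ converge to those of the
  L\'evy process generated by $\mu$.
\end{corollary}
\begin{proof}
  The vectors of increments over a fixed partition are tight, and each
  limit is infinitely divisible by Khintchine's theorem
  \cite[Th.~9.3]{Sato}. By Proposition~\ref{prop:pair}, its sums over
  $\{i\}$ and $\{i+1,\dots,j\}$ are independent for all $i<j$. Hence its
  Gaussian covariance matrix is diagonal. Taking for $i<j$ the first two
  non-zero coordinates of a point shows that its L\'evy measure lives on
  the axes.
\end{proof}

Sample continuity also imposes a restriction on the large jumps.

\begin{proposition}
  \label{prop:support}
  If a $\mu$-process has continuous paths and $\nu((-\infty,-r))=0$ for
  some $r>0$, then $\nu((r,\infty))=0$.
\end{proposition}
\begin{proof}
  Let $n=2^k$ and denote the right-hand side of \eqref{eq:tele} by
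  $G(z)$. For $Q_n$-almost all $z$, all block sums are at least $-r$. In
  particular, $D_r(-x,-y)$ vanishes $Q_2$-almost everywhere, and
  Lemma~\ref{lem:basic} gives $\int G\,dQ_n=0$. If $B$ coordinates exceed
  $r$, the others form at most $B+1$ blocks, so that
  $z_1+\cdots+z_n\geq\sum_i\psi_r(z_i)-r$ and $G\geq-2r$. Outside
  $A_n=\{\max_iz_i>r\}$ we have $G=\psi_r(z_1+\cdots+z_n)$. Therefore
  \[
    \int\min(1,\psi_r)\,d\nu\leq(1+2r)\lambda_n\,,\qquad\text{where }
    \lambda_n=Q_n(A_n)\leq\tail(r)\,.
  \]
  The difference of two independent copies of the vector of increments
  is distributed as $U+W$ with $U$ and $W$ independent and symmetric.
  Here $U$ is compound Poisson, and its L\'evy measure is the restriction
  of $Q_n$ to $A_n$ plus the reflection of this restriction. With
  probability $2\lambda_ne^{-2\lambda_n}$ it has exactly one summand, and
  then $\|U\|_\infty>r$. By the symmetry of $W$,
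  \[
    \P\{\|U+W\|_\infty>r\}\geq\lambda_ne^{-2\tail(r)}\,.
  \]
  The left-hand side tends to zero by the uniform continuity of the paths
  on $[0,1]$. Hence $\lambda_n\to0$.
\end{proof}

\section{Series of pulse trains}
\label{sec:pulse}

Following \cite{RM,KM}, a time-stable L\'evy measure on paths is
obtained by integrating a measure on functions over all time scales.
Here the functions are trains of pulses placed at the points of a
renewal sequence. The renewal sequence has infinite mean, which makes
the increments mixing, as in the constructions of Rosi\'nski and
Samorodnitsky~\cite{RS}.

Let $\tau=\{\tau_j,j\in\Z\}$ be a two-sided renewal sequence with
$\tau_0=0$ and $\P\{\tau_1>h\}=\sqrt{3/h}$ for $h\geq3$. Define a
$\sigma$-finite measure on point configurations $X\subset\R$ by
\[
  m(\cdot)=\E\int_0^{\tau_1}\one_{\tau-u\in\,\cdot}\,du\,.
\]
The points of $X$ are at least $3$ apart. Since the gaps of $\tau$ form
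a stationary sequence, $m$ is translation invariant and satisfies the
Campbell formula
\begin{equation}
  \label{eq:campbell}
  \int\sum_{x\in X}H(x,X-x)\,m(dX)=\int_\R\E H(x,\tau)\,dx\,,\qquad H\geq0\,.
\end{equation}
The configurations that meet a given interval of length $h$ have measure
$\E\min(\tau_1,h)\leq2\sqrt{3h}$.

A \emph{pulse} is a continuous function $f$ on $\R$ that vanishes outside
$[0,2]$ and is monotone on each interval of length $1/2$. The train
$f_X(t)=\sum_{x\in X}f(t-x)$ has the same monotonicity property. For
Borel $A\subset\R\setminus\{0\}$, put
\[
  \nu_f(A)=\int_0^\infty m\{X:\;f_X(h)-f_X(0)\in A\}\,\frac{dh}{h^2}\,.
\]
If $h\leq1/2$, at most one pulse contributes to the increment, while
$m\{f_X(h)\neq f_X(0)\}\leq4$ for all $h$. Hence \eqref{eq:campbell}
yields
\begin{equation}
  \label{eq:local}
  \nu_f(A)=\iint_{0<v-u\leq1/2}\one_{f(v)-f(u)\in A}\,\frac{du\,dv}{(v-u)^2}
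  +\nu'_f(A)\,,
\end{equation}
where $\nu'_f$ has total mass at most $8$. For a measure $\sigma$ on
pulses, write $\nu_\sigma=\int\nu_f\,\sigma(df)$.

The increments of $\xi$ are called \emph{mixing} if $\xi$ and
$\xi(t+\cdot)-\xi(t)$ are asymptotically independent as $t\to\infty$ in
the sense of finite-dimensional distributions.

\begin{proposition}
  \label{prop:series}
  If the L\'evy measure of $\mu$ equals $\nu_\sigma$ for a finite measure
  $\sigma$ on pulses, then there is a $\mu$-process with continuous paths
  and mixing increments.
\end{proposition}
\begin{proof}
  Equip the triples $(f,X,s)$, $s>0$, with the measure
  $Q=\sigma(df)\,m(dX)\,ds$, and associate with each triple the path
  $w(t)=f_X(t/s)-f_X(0)$. Fix $T>0$, and let $|w|$ be the total variation
  of $w$ on $[0,T]$. Substitute $h=T/s$. If $h\leq1/2$, then
  $|w|=|w(T)|$. In any case, $|w|=0$ unless $X$ meets $[-2,h]$. Thus
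  \begin{equation}
    \label{eq:var}
    \int\min(1,|w|^2)\,dQ\leq T\int\min(1,x^2)\,\nu_\sigma(dx)
    +T\|\sigma\|\int_{1/2}^\infty\frac{2\sqrt{3(h+2)}}{h^2}\,dh<\infty\,,
  \end{equation}
  where $\|\sigma\|$ is the total mass. Hence there is a process $\xi$
  with
  \[
    \E e^{\imath\sum_j\theta_j\xi(t_j)}=\exp\int\Big[
    e^{\imath\sum_j\theta_jw(t_j)}-1-\imath\sum_j\theta_jL_1(w(t_j))\Big]dQ\,.
  \]
  The L\'evy measure of $\xi(1)$ is $\nu_\sigma$. Since an independent
  Brownian motion with drift may be added, it suffices to check the
  required properties for $\xi$. The substitution $s\mapsto ns$ gives
  \eqref{eq:ts}.

  \emph{Stationary increments.} By the invariance of $m$, the paths $w$
  and $w(a+\cdot)-w(a)$ have the same image measure under $Q$. It remains
  to show that no drift appears, meaning that
  \begin{equation}
    \label{eq:drift}
    \int\big[L_1(w(a+t))-L_1(w(a))-L_1(w(a+t)-w(a))\big]\,dQ=0\,.
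  \end{equation}
  The integrand is bounded and vanishes off a set of finite measure. For
  fixed $f$, the function $\Lambda(h)=\int L_1(f_X(h)-f_X(0))\,m(dX)$ is
  bounded. It vanishes for small $h$, because then the truncation is
  inactive and $\int f_X(h)\,m(dX)=\int f(u)\,du$ does not depend on $h$.
  Therefore
  $\int_0^\infty\Lambda(t/s)\,ds=t\int_0^\infty\Lambda(h)h^{-2}dh$
  converges absolutely and is linear in $t$. This proves
  \eqref{eq:drift}.

  \emph{Continuity.} We use a standard Gaussian comparison. Let
  $w_1,\dots,w_l$ be continuous functions of bounded variation that vanish
  at zero, and let $A(t)$ be the sum over $i$ of $|w_i|$ times the
  variation of $w_i$ on $[0,t]$. Then
  $\sum_i(w_i(t)-w_i(t'))^2\leq|A(t)-A(t')|$. Let $\gamma_i$ be independent
  standard normal variables. By the Sudakov--Fernique inequality, the
  expected supremum of $\sum_i\gamma_iw_i$ on $[0,T]$ is at most that of a
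  Brownian motion on $[0,A(T)]$, which is $\sqrt{2A(T)/\pi}$. With
  independent random signs and the uniform norm on $[0,T]$, Jensen's
  inequality gives
  \begin{equation}
    \label{eq:type}
    \E\Big\|\sum_i\pm w_i\Big\|\leq\sqrt{\pi/2}\;
    \E\Big\|\sum_i\gamma_iw_i\Big\|\leq2\Big(\sum_i|w_i|^2\Big)^{1/2}.
  \end{equation}
  Take a Poisson process with intensity $Q$. For $0<a<b\leq1$, let
  $S_{a,b}$ be the sum of its finitely many paths with $a<|w|\leq b$, minus
  the expectation of this sum. The difference of two independent copies
  of $S_{a,b}$ is a Poisson sum with doubled intensity and random signs.
  By \eqref{eq:type},
  \[
    \E\|S_{a,b}\|\leq2\Big(2\int_{|w|\leq b}|w|^2\,dQ\Big)^{1/2}.
  \]
  In view of \eqref{eq:var}, $S_{a,1}$ converges in mean in $C[0,T]$ as
  $a\downarrow0$. Add to the limit the finitely many paths with $|w|>1$,
  and subtract the continuous function $\int_{|w|>1}L_1(w(t))\,dQ$. The
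  result is a continuous version of $\xi$ on $[0,T]$, and $T$ is
  arbitrary.

  \emph{Mixing.} We argue as in \cite{Mar}. Let $Y=\sum_j\theta_jw(t_j)$
  and $Y_t=\sum_j\theta'_j(w(t+t_j)-w(t))$, where all $t_j\leq T$. For the
  corresponding functionals of $\xi$, the joint characteristic function
  divided by the product of the marginal ones equals
  \[
    \exp\int(e^{\imath Y}-1)(e^{\imath Y_t}-1)\,dQ\,.
  \]
  Fix $f$ and $s$, and put $h=2+T/s$. The integrand vanishes unless $X$
  meets both $[-2,T/s]$ and its translate by $t/s$. By
  \eqref{eq:campbell}, such $X$ have measure at most
  $h\,\E\#\{j:|\tau_j-t/s|\leq h\}$. This tends to zero by Blackwell's
  renewal theorem, since $\E\tau_1=\infty$. Moreover, the integral with
  respect to $m$ is bounded in absolute value by
  $\int(|e^{\imath Y}-1|^2+|e^{\imath Y_0}-1|^2)\,dm$, which is integrable
  in $(f,s)$. Dominated convergence completes the proof.
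\end{proof}

\section{Continuous processes with a given L\'evy measure}
\label{sec:main}

It remains to solve the equation $\nu_\sigma=\nu$. A \emph{ramp} is a
continuous non-decreasing function $g:\R\to[0,1]$ with $g(0)=0$ and
$g(1)=1$. Put
\[
  \lambda_g(A)=\iint_{u<v}\one_{g(v)-g(u)\in A\cap(0,1)}\,\frac{du\,dv}{(v-u)^2}\,.
\]
This measure does not change if the argument of $g$ is translated or
scaled. Integrals of this kind were studied by Bourgain and
Nguyen~\cite{BN}, whose lower bound by the total variation is an analytic
counterpart of the threshold $1/x$ in Example~\ref{ex:simple}. We need
upper bounds on the intervals $E_n=(2^{1-n},2^{2-n}]$, $n\geq2$, which
partition $(0,1]$.

\begin{lemma}
  \label{lem:ramp}
  Let $q:(0,1]\to(0,\infty)$ be non-increasing, and suppose that
  \begin{equation}
    \label{eq:q}
    y^2q(y)\exp\Big\{Ky\int_y^1q(x)\,dx\Big\}\geq c\,,\qquad 0<y\leq1\,,
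  \end{equation}
  for some $K\geq1$ and $c>0$. Then $\inf_n2^{-n}q(2^{-n})>0$. Furthermore,
  there are constants $C,\ell>0$ and a random ramp $g$ such that $0<g<1$
  on $(1-\ell,1)$ and
  \[
    \E\lambda_g(E_n)\leq C\,2^{-n}q(2^{-n})\,,\qquad n\geq2\,.
  \]
\end{lemma}
\begin{proof}
  Put $q_0=M_0=0$ and, for $n\geq1$, $q_n=q(2^{-n})$ and
  \[
    M_n=\sum_{j=1}^n2^{-j}(q_j-q_{j-1})=2^{-n}q_n+\sum_{j=1}^{n-1}2^{-j-1}q_j\,.
  \]
  This sequence is non-decreasing, $2^{-n}q_n\leq M_n\leq q_n$, and
  $2M_n\geq\int_{2^{-n}}^1q(x)\,dx$. With $b_n=2K2^{-n}M_n$, condition
  \eqref{eq:q} gives
  \begin{equation}
    \label{eq:bn}
    2^ne^{-b_n}\leq c^{-1}2^{-n}q_n\,.
  \end{equation}
  Since $b_n\geq4^{-n}q_n$, we have $b_ne^{b_n}\geq c$. Hence
  $b=\inf_{n\geq1}b_n>0$, and $2^{-n}q_n\geq b/(2K)$.

  \emph{Construction.} Let $U$ be uniform on $[0,1]$. Let $H_n$ be the
  smallest number of the form $2^{k+U}$, $k\in\Z$, that is at least $M_n$,
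  and put $H_0=0$. Then $\log_2(H_n/M_n)$ is uniform on $[0,1)$, so that
  $\E H_n=M_n/\log2$. The sequence $H_n$ is non-decreasing and at least
  doubles whenever it changes. Put $\beta_n=2K2^{-n}H_n\in[b_n,2b_n)$.

  Given $U$, let $\pi$ be the law of $\sum_{j\geq1}\eta_j2^{-j}$, where the
  binary digits $\eta_j$ are independent and
  $\P\{\eta_j=1\}=e^{-\beta_j}\P\{\eta_j=0\}$. Almost surely infinitely
  many digits vanish, so $\pi$ is a law on $[0,1)$. It charges every dyadic
  interval. Its quantile function is therefore continuous and extends to
  a ramp $g$. Since $\pi([1/2,1))\geq\ell:=(1+e^{2b_1})^{-1}$, we have
  $0<g<1$ on $(1-\ell,1)$.

  \emph{Adjacent masses.} Fix $n\geq2$ and put
  $\pi_i=\pi([i2^{-n},(i+1)2^{-n}))$ for $0\leq i<2^n$. The largest of
  these masses is $\pi_0$. Let $r\in\{1,\dots,n\}$ be the last index with
  $H_r\neq H_{r-1}$. Call the $2^{r-1}$ multiples of $2^{n-r+1}$ in
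  $\{1,\dots,2^n\}$ \emph{exceptional}. For $1\leq l<2^n$, passing from
  $(l-1)2^{-n}$ to $l2^{-n}$ changes some digit $j$ from $0$ to $1$ and the
  digits $j+1,\dots,n$ from $1$ to $0$. Hence
  \begin{equation}
    \label{eq:ratio}
    \log\frac{\pi_{l-1}}{\pi_l}=\beta_j-\sum_{i=j+1}^n\beta_i
    \leq2K2^{-n}H_j\leq\beta_n\,.
  \end{equation}
  If $l$ is not exceptional, then $j\geq r$, so that $H_j=\cdots=H_n$ and
  equality holds throughout.

  \emph{The estimate.} Divide $\R$ into consecutive intervals
  $B_{-1},B_0,\dots,B_{2^n}$, where $B_{-1}=(-\infty,0]$,
  $B_{2^n}=[1,\infty)$, and each other $B_i$ has length $\pi_i$. Set
  $\pi_{-1}=\pi_{2^n}=\infty$. Then $g(B_i)\subset[i2^{-n},(i+1)2^{-n}]$ for
  all $i$. Thus $B_i\times B_l$ contributes to $\lambda_g(E_n)$ only if
  $2\leq l-i\leq5$ and $(i,l)\neq(-1,2^n)$. Extending the longer interval
  to a half-line bounds this contribution by
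  \[
    W_{il}=\log\Big(1+\frac{\min(\pi_i,\pi_l)}{\pi_{i+1}+\cdots+\pi_{l-1}}\Big)\,.
  \]
  If $l$ is not exceptional, then $W_{il}\leq\pi_l/\pi_{l-1}=e^{-\beta_n}$.
  In all cases $W_{il}\leq1+\beta_n$. Indeed, for $i\geq0$ this follows
  from \eqref{eq:ratio} applied to $\pi_i/\pi_{i+1}$, and for $i=-1$ from
  $\pi_l\leq\pi_0$. Consequently,
  \[
    \lambda_g(E_n)\leq4\cdot2^ne^{-\beta_n}+4\cdot2^{r-1}(1+\beta_n)
    \leq4\cdot2^ne^{-b_n}+4K(1+b^{-1})\,2^{-n}\,2^rH_n\,.
  \]
  The first term is bounded by \eqref{eq:bn}. For the second,
  \[
    2^rH_n=2^rH_r\leq2^{r+1}(H_r-H_{r-1})\leq2\sum_{j=1}^n2^j(H_j-H_{j-1})\,,
  \]
  and the right-hand side has expectation $2q_n/\log2$.
\end{proof}

A pulse with a very steep side of height $x$ puts a large mass at $x$,
while the rest of $\nu_f$ stays under control. This leads to the
following approximation.

\begin{lemma}
  \label{lem:approx}
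  Let $\nu$ be unimodal with density $p$, and let $\nu$ and $\check\nu$
  satisfy \eqref{A}. Assume that $0<r<R<\infty$ and $p(\pm R)>0$. Let
  $\rho$ be a measure on $\{r\leq|x|\leq R\}$ with a bounded density. Then,
  for each $\eta>0$, there is a measure $\sigma$ on pulses with
  \[
    \|\sigma\|\leq\eta\qquad\text{and}\qquad\rho\leq\nu_\sigma\leq\rho+\eta\nu\,.
  \]
\end{lemma}
\begin{proof}
  By splitting $\rho$ and reflecting, assume that $\rho$ lives on $[r,R]$.
  Put $q^\pm(y)=1+p(\pm4Ry)$. For $x=4Ry$,
  \[
    (4R)^2y^2q^+(y)\geq x\nu((x,2x])\,,\qquad
    (4R)^2y\int_y^1q^+(t)\,dt\geq x\tail(x)-x\tail(4R)\,.
  \]
  Hence \eqref{A} implies \eqref{eq:q} for $q^+$ and small $y$, and for the
  remaining $y$ it holds because $q^+\geq1$. The same applies to $q^-$. Let
  $g^\pm$ be the random ramps from Lemma~\ref{lem:ramp}, with a common
  $\ell$. For $0<\eps<1/4$, consider the random pulse
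  \[
    \varphi(t)=g^+(t/\eps)-g^-(t-1)\,.
  \]
  Constants below do not depend on $\eps$.

  Write $\E\nu_\varphi=a\delta_1+\kappa$, where $\delta_1$ is the unit mass
  at $1$ and $\kappa$ lives on $[-1,1)\setminus\{0\}$. The pairs
  $u\in[-1/4,0]$, $v\in[\eps,1/4]$ in \eqref{eq:local} show that
  $a\geq\log(1/(8\eps))$. An increment of $\varphi$ equal to $1$ requires
  $v-u\geq\eps\ell$, and one equal to $-1$ requires $v-u\geq\ell$. For a
  given $v-u$, the increment is non-zero on a set of $u$ of measure at most
  $4$. Thus $a<\infty$ and $\kappa(\{-1\})\leq8+4/\ell$. If $v-u\leq1/2$,
  then at most one of the two ramps varies on $[u,v]$. So
  \eqref{eq:local} and Lemma~\ref{lem:ramp} yield
  \begin{equation}
    \label{eq:kappa}
    \kappa(\pm E_n)\leq\E\lambda_{g^\pm}(E_n)+8+4/\ell
    \leq C_1\,2^{-n}q^\pm(2^{-n})\,,\qquad n\geq2\,.
  \end{equation}

  Let $\sigma=a^{-1}\int\P\{x\varphi\in\cdot\}\,\rho(dx)$. Then
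  $\|\sigma\|=\|\rho\|/a$ and $\nu_\sigma=\rho+a^{-1}\kappa'$, where
  $\kappa'$ is the image of $\rho\otimes\kappa$ under multiplication. The
  measure $\kappa'$ lives on $[-R,R]$. It has a density, whose value at
  $z\in(0,R]$ is at most
  \[
    C_2\int_{[z/R,\,z/r]}y^{-1}\kappa(dy)\,.
  \]
  The range of integration meets at most $2+\log_2(R/r)$ intervals $E_n$,
  and each of them satisfies $4R2^{-n}\geq z$. By \eqref{eq:kappa}, each
  contributes to the integral at most
  \[
    C_1q^+(2^{-n})\leq C_1(1+p(z))\leq C_1(1+1/p(R))\,p(z)\,.
  \]
  Negative $z$ are treated in the same way, using $p(-R)>0$. Thus
  $\kappa'\leq C_3\nu$, and it suffices to take $\eps$ small.
\end{proof}

\begin{theorem}
  \label{thr:main}
  Let $\mu$ be an infinitely divisible law with L\'evy measure $\nu$.
  \begin{itemize}
  \item[i)] Assume that the restriction of $\nu$ to some neighbourhood of
    the origin is unimodal. Then $\mu$ is rigid if and only if $\nu$ or
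    $\check\nu$ violates \eqref{A}.
  \item[ii)] Assume that $\nu\neq0$ is unimodal. Then a $\mu$-process with
    continuous paths exists if and only if both $\nu$ and $\check\nu$
    satisfy \eqref{A} and the support of $\nu$ is symmetric about the
    origin. In this case the process can be chosen with mixing increments.
  \end{itemize}
\end{theorem}
\begin{proof}
  We begin with (ii). A L\'evy process with $\nu\neq0$ has no continuous
  version. The necessity therefore follows from Theorem~\ref{thr:rigid} and
  from Proposition~\ref{prop:support} applied to $\xi$ and $-\xi$.

  For the sufficiency, let $R\in(0,\infty]$ be such that the density of
  $\nu$ is positive for $0<|x|<R$ and vanishes for $|x|>R$. Choose compact
  sets $K_j=\{r_j\leq|x|\leq R_j\}$, $j\geq0$, that increase to
  $\{0<|x|<R\}$. Put $\nu_0=\nu$, and suppose that $\nu_j$ has been defined
  with $4^{-j}\nu\leq\nu_j\leq\nu$. Apply Lemma~\ref{lem:approx} with
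  $\eta=4^{-j-1}$ to the restriction of $\nu_j/2$ to $K_j$. Call the
  resulting measure $\sigma_j$, and put $\nu_{j+1}=\nu_j-\nu_{\sigma_j}$.
  Then
  \[
    \nu_j\geq\nu_{j+1}\geq\nu_j/2-4^{-j-1}\nu\geq4^{-j-1}\nu\,,
  \]
  so the construction continues. Since $\nu_{j+1}\leq\nu_j/2$ on $K_j$, we
  have $\nu_j(K_i)\to0$ as $j\to\infty$ for each $i$. Hence the finite
  measure $\sigma=\sum_j\sigma_j$ satisfies $\nu_\sigma=\nu$, and
  Proposition~\ref{prop:series} applies.

  One implication in (i) is Theorem~\ref{thr:rigid}. If both measures
  satisfy \eqref{A}, then, for small $r>0$, the restriction of $\nu$ to
  $(-r,r)$ meets the conditions of (ii). Take a continuous process
  corresponding to this restriction, and add an independent L\'evy process
  with the remaining characteristics of $\mu$. The sum is a c\`adl\`ag
  $\mu$-process without jumps of absolute size less than $r$. Its law thus
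  differs from that of the L\'evy process generated by $\mu$.
\end{proof}

\begin{rem}
  By the ergodic theorem, for each lag $h$, the empirical distribution of
  the increments along a single path of the mixing process from (ii)
  converges almost surely to $\mu^{*h}$. Thus, for these laws, the presence
  of jumps cannot be deduced from the distributions of increments, even
  if they are known exactly at all lags.
\end{rem}

\begin{rem}
  Some regularity of $\nu$ is needed in (i). If $\nu$ is concentrated on a
  countable set that is linearly independent over the rationals, then
  Lemma~\ref{lem:basic}(i) forces $Q_2$ to live on the axes. Such a law is
  rigid, although $\nu$ and $\check\nu$ may both satisfy \eqref{A}. An exact
  criterion for arbitrary L\'evy measures would have to involve their
  arithmetic structure, and it is not given here.
\end{rem}

\begin{example}[Stable laws]
  A stable law is rigid exactly when $\alpha<1$, or $\alpha=2$, or it is
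  totally skewed. Every other stable law $\mu$ admits a continuous
  $\mu$-process with mixing increments. The joint distributions of this
  process need not be stable.
\end{example}

\begin{example}[Tempered stable and related laws]
  Let $p(\pm x)=c_\pm x^{-1-\alpha_\pm}e^{-d_\pm x}$ for $x>0$, where
  $c_\pm,d_\pm>0$ and $0\leq\alpha_\pm<2$. The law is rigid if
  $\min(\alpha_+,\alpha_-)<1$, which includes the variance gamma case.
  Otherwise it admits a continuous $\mu$-process. The same is true of the
  normal inverse Gaussian laws, whose L\'evy densities are unimodal,
  positive, and of order $x^{-2}$ at the origin.
\end{example}

\begin{example}
  For $\gamma<1$, the symmetric law from Example~\ref{ex:lacunary} is rigid
  although $x\tail(x)\to\infty$, so that it has more small jumps than the
  Cauchy law at every scale. For $\gamma\geq1$, it admits a continuous
  $\mu$-process although $\liminf_{x\downarrow0}x^2p(x)=0$. Thus both
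  factors in \eqref{A} are essential.
\end{example}

\end{document}
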